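\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trt}{T_{\mathrm{r.t.}}}

\begin{document}

\begin{center}
{\Large\bf The Exact Response of Test Masses to Plane
Gravitational Waves and Its Inversion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To first order in the amplitude of a gravitational wave, the photon
round-trip time in the frame of a local observer is a sum of three
effects. In this paper we give an exact form of this decomposition, for
any amplitude, polarization, direction and motion of the test masses.
We bound the error of the linear response uniformly in frequency, and
find that only half of its blind frequencies survive in the full theory.
Our main result is that the exact response can be inverted. For every
smooth vacuum plane wave advancing into flat space, and for almost every
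placement of four free masses, the emission and reception times of the
light they exchange determine the direction of the wave and both of its
waveforms for all time. This holds without restriction on amplitude or
separation, and beyond the caustics at which the transverse-traceless
coordinates break down. Three masses are not sufficient. Below an
explicit strain threshold, which is $1/2$ for an equilateral triangle
facing the wave, the reconstruction is a recursion that requires only
the solution of a quadratic equation.
\end{abstract}

\section{Introduction}

A laser interferometer registers a gravitational wave through the time
that light takes to travel between test masses. Rakhmanov \cite{R04}
calculated this time in the coordinates of a local observer. He showed
that the motion of the masses, a distributed redshift and a localized
redshift add up to a translationally invariant quantity, equal to the
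response in the transverse-traceless (TT) gauge. His calculation is of
first order in the amplitude and assumes normal incidence and a single
polarization.

The linear theory has since been extended to general geometry
\cite{Finn,Koop}, and the three effects have been applied to optical
cavities and pulsar timing \cite{Laeuger,Lee}. The coordinates of
\cite{R04} are now understood to be global coordinates of an exact plane
wave \cite{R14}. Second-order responses have also been calculated
\cite{Poplawski,Magi}. The work closest to ours is that of Harte, who
counted the images of a source in an exact plane wave \cite{H13} and
derived exact time delays and redshifts \cite{H15}. Related observables
are treated in \cite{Flanagan}.

These calculations lead from the wave to the signal. An observer needs
to go the other way. In the linear theory this can be done with a
network of detectors \cite{Gursel}. In the full theory the wave
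displaces the masses by finite amounts, focuses them, and produces
multiple images, so it is not evident that the signal determines the
wave. Uniqueness theorems for general space-times use a continuum of
observers \cite{LOY,KLU}, while for finitely many clocks an iterative
fitting method has been proposed \cite{Tarantola}. We know of no earlier
uniqueness theorem for an exact wave of arbitrary profile observed with
finitely many clocks. Here we prove one, with the smallest possible
number of masses.

We first find the exact response and compare it with the linear one. We
then recover the direction of the wave, and finally its profile. Light
is treated in geometric optics. Section~\ref{s:coord} and most of
Section~\ref{s:time} review known material, and the more technical
proofs are placed in the appendices.

\section{The Coordinates of an Exact Plane Wave}\label{s:coord}

We set $c=1$, denote the two transverse coordinates by the vector $x$,
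and put $u=t+z$, $v=t-z$. The interval is
\begin{equation}
 ds^2=-du\,dv+|dx|^2-2\Phi\,du^2,\qquad
 \Phi=-\tfrac12\,x\cdot A(u)x .
\end{equation}
The profile $A$ is a smooth, symmetric, traceless $2\times2$ matrix.
Every such profile gives an exact vacuum solution, and
$A=\frac12\ddot h\,\mathrm{diag}(1,-1)$ gives the metric of \cite{R04}.
We call $u$ the phase and denote derivatives with respect to it by primes.

Along a causal curve parametrized by $u$, with proper time $\tau$,
\begin{equation}\label{vdot}
 v'=|x'|^2-2\Phi+\tau'^2 .
\end{equation}
On a geodesic $\tau'$ is constant, vanishing for photons, and
\begin{equation}\label{newton}
 x''=Ax .
\end{equation}
The Wronskian $x_1\cdot x_2'-x_1'\cdot x_2$ of two solutions is constant.
The only photons which cannot be parametrized by $u$ are those moving
with the wave, at constant $u$ and $x$.

We say that the wave has a \emph{front} at $u=0$ if $A$ vanishes for
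$u\le0$, but not on any larger half-line. A free mass which is at rest
at $r_a=(e_a,z_a)$ ahead of the front then moves according to
\begin{equation}\label{free}
 x_a=\xi(u)e_a,\qquad v_a=x_a\cdot x_a'+u-2z_a,\qquad \tau_a=u-z_a ,
\end{equation}
where $\xi''=A\xi$ and $\xi=I$ for $u\le0$. Taking $\tau_a,e_a,z_a$ as
coordinates gives the exact TT, or Rosen, form of the metric. Its
transverse part is
\begin{equation}
 \gamma=\xi^T\xi=I+H ,
\end{equation}
and we call $H$ the strain.

The TT coordinates fail at the caustics, where $\det\xi=0$. Before the
first caustic, the matrix $B=\xi'\xi^{-1}$ is symmetric and satisfies
$B'=A-B^2$. Therefore $\rho=\sqrt{\det\xi}$ obeys
$\rho''=-\frac12\rho\tr B_0^2$, where $B_0$ is the traceless part of
$B$. It follows that
\begin{equation}\label{focus}
 \det\gamma\le1
\end{equation}
in this region. Since $\rho$ is concave and not constant, a caustic
always forms \cite{BP}.

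\section{Translational Invariance to All Orders}

Let a photon leave mass $a$ at phase $u_1$, bounce off another mass, and
return at phase $u_2$. Arbitrary forces may act on both masses. Denote
the transverse path of the photon by $y(u)$.

The coordinate $v$ increases by the same amount along the photon path
and along the worldline of $a$. Equation~(\ref{vdot}) thus gives
\begin{equation}
 \int\tau_a'^2\,du=\int\left[\,|y'|^2-|x_a'|^2-2\Phi(y)+2\Phi(x_a)\right]du ,
\end{equation}
where all integrals in this section run from $u_1$ to $u_2$. With the
identity $2\tau'=1+\tau'^2-(1-\tau')^2$, the proper duration of the
round trip becomes
\begin{equation}\label{three}
 \Trt=T_x+T_v+T_t ,
\end{equation}
where
\begin{align}
 T_x&=\frac12\int\left[1+|y'|^2-|x_a'|^2-(1-\tau_a')^2\right]du ,\\
 T_v&=-\int\Phi(y)\,du ,\qquad T_t=\int\Phi(x_a)\,du .
\end{align}
If on one leg the photon moves with the wave, half of the increment of
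$v$ on that leg is added to $T_x$.

Consider the configuration of \cite{R04}, with arm length $L$. A leg of
phase duration $s$ and transverse length $\ell$ contributes
$\frac12(s+\ell^2/s)+O(h^2)$ to $T_x$. This equals $\ell+O(h^2)$, because
$s-\ell=O(h)$. Hence $T_x-2L$ reduces to the displacement term, while
$T_v$ and $T_t$ reduce to the distributed and localized redshifts.

The exact translations are the isometries \cite{BPR}
\begin{equation}\label{transl}
 x\to x+X,\qquad v\to v+2X'\cdot x+X\cdot X',\qquad X''=AX .
\end{equation}
They change the three terms by
\begin{equation}
 \int X'\cdot(y'-x_a')\,du,\quad
 \int[X''\cdot y-\Phi(X)]\,du,\quad
 \int[\Phi(X)-X''\cdot x_a]\,du .
\end{equation}
The sum is the increment of $X'\cdot(y-x_a)$, which vanishes at both
ends of the trip. The cancellation found in \cite{R04} is therefore
exact. In the Newtonian description of plane waves \cite{DGH}, it is the
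Galilean invariance of the action around a closed loop.

\section{The Photon Propagation Time}\label{s:time}

We next find the photons which reach a given event from a worldline $b$.
Let the event have phase $u$. By Eq.~(\ref{transl}) we may place it at
$x=0$, $v=v_0$. Define the matrix $Y$ by
\begin{equation}
 Y''=AY,\qquad Y(u)=0,\qquad Y'(u)=I .
\end{equation}
A phase $m<u$ is \emph{conjugate} to $u$ if $\det Y(m)=0$.

A photon emitted at a non-conjugate phase $m$ must follow the path
$y=Yn$, where $n=Y(m)^{-1}x_b(m)$ is its slope on arrival. By
Eqs.~(\ref{vdot}) and (\ref{newton}), $v$ increases along this path by
the increment of $y\cdot y'$. The photon thus arrives at the given event
if and only if
\begin{equation}
 G(m)\equiv v_0-v_b(m)+x_b(m)\cdot R(m)x_b(m)=0,\qquad R=Y'Y^{-1}.
\end{equation}
The matrix $R$ is symmetric and $R'=A-R^2$, so that
\begin{equation}\label{mono}
 G'=-\tau_b'^2-|x_b'-Rx_b|^2<0 .
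\end{equation}
The conjugate phases are isolated. Near any one of them, $m_*$,
\begin{equation}\label{pole}
 G(m)=\frac{|\Pi x_b(m_*)|^2}{m-m_*}+\text{a smooth function},
\end{equation}
where $\Pi$ projects onto the orthogonal complement of the range of
$Y(m_*)$. The same formula holds at $m_*=u$ with $\Pi=I$. These
properties underlie the image counting in \cite{H13}, and
Eq.~(\ref{pole}) is derived in Appendix~\ref{a:pole}.

We call a photon \emph{regular} if $m<u$ and $m$ is not conjugate to
$u$. By Eq.~(\ref{mono}) and the implicit function theorem, a regular
photon between two masses belongs to a smooth family $m(u)$, $n(u)$.

For two free masses, Eq.~(\ref{free}), let $a$ be the receiver and put
\begin{equation}
 e=e_b-e_a,\qquad \zeta=z_a-z_b,\qquad q=\xi e .
\end{equation}
After the translation $X=-\xi e_a$, we have
$G=u-m-2\zeta+(q\cdot y'-q'\cdot y)$, with the bracket taken at $m$.
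The bracket is a Wronskian and can be evaluated at $u$ instead:
\begin{equation}\label{link}
 G=u-m-2\zeta+q(u)\cdot n,\qquad n=Y(m)^{-1}q(m).
\end{equation}
This formula remains valid at and beyond the caustics. Before the first
caustic,
\begin{equation}
 Y(m)=-\xi(m)\left[\int_m^u\gamma^{-1}\right]\xi(u)^T .
\end{equation}
There are then no conjugate phases, and the equation for the duration
$s=u-m$ becomes the exact TT formula of \cite{H15}:
\begin{equation}\label{TT}
 s-2\zeta=e\cdot\left[\int_{u-s}^u\gamma^{-1}\right]^{-1}e .
\end{equation}

\section{Accuracy of the Linear Response}

Consider an arm of initial length $L=(|e|^2+\zeta^2)^{1/2}$, at an angle
$\theta$ to the $z$-axis, with $e\ne0$. In flat space a leg has duration
$s_0=L+\zeta$, and $\zeta$ has opposite signs on the two legs. The
linear response is
\begin{equation}\label{lin}
 \delta T_{\rm lin}=\frac1{2L}\,
 e\cdot\left(\langle H\rangle_1+\langle H\rangle_2\right)e ,
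\end{equation}
where the averages are over the two legs of the unperturbed round trip
ending at $u$. At normal incidence this gives the response function of
\cite{R04},
\begin{equation}\label{C}
 C(\omega)=\frac{1-\exp(-2i\omega L)}{2i\omega L}.
\end{equation}

Suppose that $u$ precedes the first caustic, and that the operator norm
of the strain satisfies $\|H\|\le\epsilon\le\frac12$ during both the
actual and the unperturbed round trip. Put $E=|e|^2/L$ and
$\kappa=1+\sqrt{1-\epsilon}>1.7$. For either leg, Eq.~(\ref{TT}) gives
\begin{equation}
 s-s_0=L\left(\sqrt{1+w}-1\right),\qquad
 w=\frac{e\cdot(\Gamma-I)e}{L^2},\qquad
 \Gamma=\langle\gamma^{-1}\rangle^{-1},
\end{equation}
with the average now taken over the actual leg. Since
$\|\Gamma-I\|\le\epsilon$, we have $|s-s_0|\le\epsilon E/\kappa$. Three
replacements lead from this formula to Eq.~(\ref{lin}).

First, we replace $s-s_0$ by $Lw/2$. The error on each leg is
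\begin{equation}
 \frac{Lw^2}{2(1+\sqrt{1+w})^2}\le\frac{\epsilon^2E}{2\kappa^2}.
\end{equation}

Second, we replace $\Gamma$ by $\langle\gamma\rangle$. Averaging the
inequalities $(\gamma-\Gamma)\gamma^{-1}(\gamma-\Gamma)\ge0$ and
$\gamma+(1-\epsilon^2)\gamma^{-1}\le2I$ gives the standard comparison of
arithmetic and harmonic means:
\begin{equation}
 0\le\langle\gamma\rangle-\Gamma\le2I-\Gamma-(1-\epsilon^2)\Gamma^{-1}
 \le2\left(1-\sqrt{1-\epsilon^2}\right)I\le1.08\,\epsilon^2I .
\end{equation}
The error on each leg is at most $0.54\,\epsilon^2E$.

Third, we replace the actual interval of phases by the unperturbed one.
Their symmetric difference has length at most $3\epsilon E/\kappa$, so
the average of $H$ changes by at most $6\epsilon^2E/(\kappa s_0)$.
Because $|e|^2=s_0(L-\zeta)$, the error is at most
$3\epsilon^2E(L-\zeta)/(\kappa L)$. The two legs together contribute at
most $6\epsilon^2E/\kappa$.

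Since $\kappa^{-2}+1.08+6/\kappa<5$, we arrive at
\begin{equation}\label{bound}
 \left|\Trt-2L-\delta T_{\rm lin}\right|\le5\,\epsilon^2L\sin^2\theta .
\end{equation}
No derivative of the strain enters this bound, and the condition
$|\Phi|\ll1$ of \cite{R04} is not needed. Note that $H$ is the exact
strain, which includes the secular terms discussed in \cite{H15}.

\section{Blind Frequencies}

The function $C$ vanishes at $\omega=\pi j/L$ for $j=1,2,\dots$. The
linear theory therefore predicts a constant round-trip time for every
wave of period $2L$. We now solve the same problem exactly.

Take $A=\mathrm{diag}(A_+,-A_+)$, not necessarily with a front. Let one
mass move along $x=0$, $v=u$, and the other along $x=(q,0)$, $v=qq'+u$.
Here $q''=A_+q$, and $q>0$ so that the masses do not collide. For
photons in the plane of the arm and the $z$-axis, Eq.~(\ref{link}) shows
that a photon leaving either mass at $u$ reaches the other at
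$M(u)=u+s(u)$, where
\begin{equation}\label{scalar}
 \int_u^{u+s(u)}f=\frac1{s(u)},\qquad f=q^{-2}.
\end{equation}
This equation has a unique positive solution, which is smooth in $u$.

Suppose that $M(M(u))=u+2L$ for all $u$. Then $M(u+2L)=M(u)+2L$, so $s$
has period $2L$. Also $s(M(u))=2L-s(u)$. Adding Eq.~(\ref{scalar}) for
the two legs, we obtain
\begin{equation}
 \int_u^{u+2L}f=\frac1{s(u)}+\frac1{2L-s(u)}\equiv V(u).
\end{equation}
Since $V$ is periodic, differentiation and iteration give
$f(u+2jL)=f(u)+jV'(u)$ for every integer $j$. Positivity of $f$ forces
$V'=0$. The continuous function $s$ then takes at most two values and so
is constant, and $s=2L-s$ gives $s=L$. Equation~(\ref{scalar}) now shows
that $f$ has period $L$. The converse follows directly from the same
equation.

\emph{The round-trip time is identically $2L$ if and only if $q$ has
period $L$ and $\int_0^Lq^{-2}du=1/L$.} Every such $q$ defines an exact
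vacuum wave, $A_+=q''/q$, which the arm does not register. The zeros of
$C$ with even $j$ thus persist at finite amplitude, whereas those with
odd $j$ exist only in the linear approximation.

\section{Recovery of the Direction}\label{s:dir}

We now turn to the inverse problem. Free masses are initially at rest at
known positions $r_a$ in flat space, and carry synchronized clocks. An
unknown wave with a front arrives. It is specified by the unit vector
$k$ pointing toward its source, the time $t_0$ at which the front
crosses the origin, and the profile $A$. The \emph{record} of mass $a$
lists, for every other mass $b$, the clock readings $(\tau_b,\tau_a)$ at
emission and reception of all photons from $b$ to $a$. No angles or
intensities are measured.

The front reaches mass $a$ at the time
\begin{equation}\label{arrival}
 t_a=t_0-k\cdot r_a .
\end{equation}
Until then its record is that of flat space. Take four non-coplanar
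masses. Among the three arms which meet at $a$, two have linearly
independent transverse projections, whatever the direction $k$.
Appendix~\ref{a:front} shows that the record of two such arms cannot
remain that of flat space on any interval $(t_a,t_a+\delta)$. In the
linear theory two perpendicular arms can miss one polarization
altogether. In the exact theory they detect it through the focusing,
Eq.~(\ref{focus}).

The records therefore determine the four times $t_a$, and
Eq.~(\ref{arrival}) determines $t_0$ and $k$. From here on we use the
coordinates of Section~\ref{s:coord}. By Eq.~(\ref{free}), the records
give the phases $m$ and $u$ of every photon.

\section{Recovery of the Profile}\label{s:profile}

The method is easiest to see before the first caustic. Put
$J(u)=\int_0^u\gamma^{-1}$. For an arm with $e_j\neq0$, the matrix
determinant lemma turns Eq.~(\ref{TT}) into
\begin{equation}\label{gps}
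 \det S_j=0,\qquad
 S_j=J(u)-J(m_j)-\frac{e_je_j^T}{u-m_j-2\zeta_j}.
\end{equation}
Symmetric $2\times2$ matrices form a three-dimensional Minkowski space
whose quadratic form is the determinant. In this space $J(u)$ is a
timelike curve. (It is the curve in the Lagrangian Grassmannian by which
plane waves are described in \cite{HS}.) Equation~(\ref{gps}) says that
$J(u)$ lies on a light cone whose vertex is known from the record and
from earlier values of $J$.

With three arms this is the problem of satellite positioning, which has
an algebraic solution \cite{Bancroft,Coll}. The differences of the three
equations are linear in $J(u)$, and one quadratic equation remains.

The correct root can be identified as follows. The matrix $S_j$ has rank
one, and its kernel is spanned by $\Gamma_je_j$. The three matrices form
a basis if these kernels are distinct. Let the lines along $e_1,e_2,e_3$
make angles of at least $\alpha$ with one another. If
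$\|H\|\le\epsilon$, then $\Gamma_j$ turns $e_j$ by at most
$\arcsin\epsilon$. The $S_j$ therefore remain a basis, with its
flat-space orientation, as long as
\begin{equation}\label{threshold}
 \|H\|<\sin(\alpha/2).
\end{equation}
A second root $J+\Delta$ satisfies
$2(S_j,\Delta)=-(\Delta,\Delta)\ne0$ in the Minkowski product. Hence
$S_j+\Delta$ is the reflection of $S_j$ along $\Delta$, and the second
root has the opposite orientation. This gives an explicit recursion for
$J$. For an equilateral triangle at normal incidence,
Eq.~(\ref{threshold}) reads $\|H\|<\frac12$.

To go further we must allow caustics, and also phases at which the two
roots merge. Suppose that $A$ is known for $u\le u_0$, where $u_0$ is
arbitrary. Let $P$ and $Q$ be the matrix solutions of
Eq.~(\ref{newton}) with $P=Q'=I$ and $P'=Q=0$ at $u_0$. Near $u_0$
define $F=P^{-1}Q$. The fundamental matrix of Eq.~(\ref{newton}) is
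symplectic. Therefore $P^TP'$, $PQ^T$ and $F$ are symmetric, and
$F'=(P^TP)^{-1}$. The profile is recovered from $F$ by
\begin{equation}\label{FtoA}
 P'=-\tfrac12PF''(F')^{-1},\qquad P(u_0)=I,\qquad A=P''P^{-1}.
\end{equation}
For $u_0=0$ these formulas recover $A$ from $J$.

Let $q_0$ and $q_0'$ be the values of $q$ and $q'$ at $u_0$. Comparison
of initial conditions gives
\begin{equation}
 q(u)=P(u)(q_0+Fq_0'),\qquad Y(m)=NP(u)^T,\qquad N=Q(m)-P(m)F,
\end{equation}
where $F=F(u)$. Equation~(\ref{link}) becomes
\begin{equation}\label{chart}
 u-m-2\zeta+(q_0+Fq_0')\cdot N^{-1}q(m)=0 .
\end{equation}
For $m<u_0$ the only unknown in this equation is the matrix $F(u)$.

Put $p=N^{-1}q(m)=P(u)^Tn$. The matrix $N^{-1}P(m)$ is symmetric,
because $P(m)N^T$ is. Under a symmetric variation of $F$, the left side
of Eq.~(\ref{chart}) thus changes by
\begin{equation}\label{grad}
 \left[q_0'+N^{-1}P(m)(q_0+Fq_0')\right]\cdot\delta F\,p=p\cdot\delta F\,p .
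\end{equation}
Here we used $Nq_0'+P(m)(q_0+Fq_0')=q(m)$.

Now take three regular photons received at phase $u_0$, not necessarily
by the same mass, and continue them to families $m_j(u)$, $n_j(u)$. By
Eq.~(\ref{grad}), the Jacobian of the three equations (\ref{chart}) with
respect to $(F_{11},F_{12},F_{22})$ is $\pm2(\det P)^3D$, where
\begin{equation}
 D(u)=(n_1\wedge n_2)(n_2\wedge n_3)(n_3\wedge n_1)
\end{equation}
and $\wedge$ denotes the determinant of two plane vectors.

Let a second wave agree with the first for $u\le u_0$ and produce the
same record. For $u$ slightly above $u_0$ we have $m_j(u)<u_0$. The
matrices $F$ and $\tilde F$ of the two waves are then close to zero,
where each $N_j$ is invertible, and they solve the same three equations.
Put $\Delta=\tilde F-F$. Taylor's formula gives
$p_j\cdot\Delta p_j=O(\|\Delta\|^2)$, uniformly in $u$. By Cramer's rule,
\begin{equation}\label{gap}
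 |D(u)|\,\|\Delta(u)\|\le K\|\Delta(u)\|^2
\end{equation}
for some constant $K$. At each phase, either $\Delta=0$ or
$\|\Delta\|\ge|D|/K$.

The function $\Delta$ is smooth and vanishes for $u\le u_0$, so it is
smaller than every power of $u-u_0$. If $D$ does not vanish to infinite
order at $u_0$, the second alternative is impossible for small
$u-u_0>0$. Then $\Delta=0$, and Eq.~(\ref{FtoA}) applies. We have shown
that \emph{two waves with the same record which agree up to $u_0$ also
agree slightly beyond $u_0$, provided one of them has three regular
photons at $u_0$ for which $D$ does not vanish to infinite order.}

\section{Requirement of General Position}\label{s:general}

It remains to show that such photons are available at every phase. Fix
the wave. On each of the six arms joining four masses, take the mass
with the larger $z_a$ as the receiver.

Call a conjugate pair $(m_*,u)$ \emph{special} if $\Pi\xi(m_*)=0$. By
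Eq.~(\ref{pole}), $G$ then extends smoothly across $m_*$ for every arm.
There are only countably many special pairs. Indeed, let $y\neq0$ be a
solution of Eq.~(\ref{newton}) which vanishes at $m_*$ and $u$. The
vector $y'(m_*)$ lies in the range of $\Pi$, so the Wronskian
$\xi^Ty'-\xi'^Ty$ vanishes. At phase zero this gives $y'(0)=0$, and
\begin{equation}\label{twice}
 y=\xi\,y(0).
\end{equation}
Both $m_*$ and $u$ are therefore caustics, and these are isolated
(Appendix~\ref{a:pole}).

We impose three conditions on the initial positions.
\begin{enumerate}
\item[(i)] The masses are not coplanar, the four $z_a$ are distinct, and
the six vectors $e$ are pairwise linearly independent.
\item[(ii)] For no arm does the extended function $G$ vanish at a
special pair.
\item[(iii)] For any two families of regular photons on different arms,
$n_1(u)\wedge n_2(u)$ has no zero of infinite order.
\end{enumerate}
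Each condition excludes a set of Lebesgue measure zero in
$\mathbb R^{12}$. This is clear for (i). For (ii), the equation $G=0$ at
a given special pair fixes $\zeta$ as a function of $e$. For (iii) the
proof is given in Appendix~\ref{a:sard}.

Consider any reception phase $u_0$. Let $m_*$ be the latest conjugate
phase before $u_0$ for which the pair is not special, or $m_*=-\infty$
if there is none. For every arm, $G$ is continuous on $(m_*,u_0)$. As
$m\to u_0$ it tends to $-\infty$ if $q(u_0)\ne0$, and to $-2\zeta<0$
otherwise.

If $m_*=-\infty$, then $G\to+\infty$ at the other end, because
$G'\le-1$. If $m_*$ is finite, the nonzero matrix $\Pi\xi(m_*)$
annihilates at most one of the six vectors $e$, by (i). For the other
arms $G\to+\infty$ by Eq.~(\ref{pole}). In either case $G$ has a zero
for at least five arms. By (ii) these zeros are not conjugate phases, so
they represent regular photons. Choose three of them. By (iii), $D$ does
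not vanish to infinite order.

Now let any second wave with a front produce the same records. By
Section~\ref{s:dir} it has the same front. If the two profiles were
different, there would be a largest $u_0\ge0$ up to which they agree.
This contradicts Section~\ref{s:profile}. We can now state the main
result.

\medskip
\emph{Let a smooth vacuum plane wave with a front be given, of any
amplitude, polarization and duration. For almost every choice of the
initial positions of four free masses, no other smooth vacuum plane wave
with a front produces the same records. The records determine the
direction, the arrival time, and the profile $A(u)$ for all $u$.}
\medskip

Three masses do not suffice. Reflection in a plane containing their
initial positions turns any wave into a wave with the same records, and
it changes the direction unless $k$ lies in that plane.

The records above contain one-way times. Appendix~\ref{a:round} shows
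that round-trip times alone determine the front, and the profile up to
the first phase $U_*$ at which some vector $\xi(u)e$, $e\ne0$, vanishes
for the second time. This phase lies strictly beyond the first caustic.
It is infinite for every burst which ends before its first caustic,
because $\xi(u)e$ is linear in $u$ after the burst.

\section{Concluding Remarks}

The three effects seen by a local observer have exact counterparts,
Eq.~(\ref{three}), and the linear response approximates their sum within
the bound (\ref{bound}). The exact response of four masses in general
position contains all the information about the wave. The coordinates of
the local observer are what allow this statement to be made for all
time, since the TT coordinates of the masses always end at a caustic.

The main result concerns uniqueness from exact data, and we have not
studied how noise propagates through the reconstruction. The exceptional
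set of positions depends on the wave. We do not know whether every
non-coplanar placement would suffice, or whether the limit $U_*$ for
round-trip times can be removed.

\appendix

\section{Behavior at Conjugate Phases}\label{a:pole}

Let $W$ stand for either $Y$ or $\xi$. Then $W^TW'$ is symmetric, and
$W$ and $W'$ have no common null vector. Let $\Pi_0$ be the orthogonal
projector onto the kernel of $W(m_*)$. We can write
\begin{equation}
 W(m)=\hat W(m)\left[(m-m_*)\Pi_0+I-\Pi_0\right],
\end{equation}
where $\hat W$ is smooth and equals $W'\Pi_0+W(I-\Pi_0)$ at $m_*$.

At that phase $W^TW'\Pi_0=W'^TW\Pi_0=0$. Thus $W'$ maps the kernel of
$W$ injectively into, and hence onto, the orthogonal complement of the
range of $W$. It follows that $\hat W(m_*)$ is invertible, and that
$\hat W\Pi_0\hat W^{-1}=\Pi$ at $m_*$. Consequently the zeros of
$\det W$ are isolated and have order at most two, and
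\begin{equation}
 W'W^{-1}=\hat W'\hat W^{-1}+\frac{\hat W\Pi_0\hat W^{-1}}{m-m_*}
 =\frac{\Pi}{m-m_*}+\text{a smooth matrix}.
\end{equation}
For $W=Y$ this gives Eq.~(\ref{pole}).

\section{Arrival of the Front}\label{a:front}

Suppose that two arms with independent $e_1,e_2$ keep their flat-space
durations $s_j=L_j+\zeta_j>0$ for small $u>0$. We show that $A$ vanishes
for small $u>0$, contrary to the definition of the front.

Put $g=\gamma^{-1}$ and $Z(u)=\int_0^u(g-I)$. For small $u$ the emission
phases are negative, and Eq.~(\ref{TT}) reads
$e_j\cdot(s_jI+Z)^{-1}e_j=|e_j|^2/s_j$. In an orthonormal basis whose
first vector is along $e_j$, this is
\begin{equation}\label{schur}
 Z_{11}=\frac{Z_{12}^2}{s_j+Z_{22}} .
\end{equation}

Assume first that $e_1$ and $e_2$ are not perpendicular. Let $\nu(u)$ be
the maximum of $\|A\|$ on $[0,u]$. Then $\xi-I=O(u^2\nu)$ and
$\xi'=O(u\nu)$. From $\gamma''=2\xi^TA\xi+2\xi'^T\xi'$ we find
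\begin{equation}
 Z'''=-2A+O(u^2\nu^2),\qquad Z^{(i)}=O(u^{3-i}\nu)\quad(0\le i\le3).
\end{equation}
Differentiating Eq.~(\ref{schur}) three times gives
$e_j\cdot Ae_j=O(u^2\nu^2)$. These two numbers determine the traceless
symmetric matrix $A$ linearly, because the arms are neither parallel nor
perpendicular. Hence $\nu\le Ku^2\nu^2$, and $\nu=0$ for small $u$.

If $e_1$ and $e_2$ are perpendicular, the two equations (\ref{schur})
can be written in one basis. Their sum gives $\tr Z\le KZ_{12}^2$. On
the other hand, $\det g\ge1$ by Eq.~(\ref{focus}), so for small $u$
\begin{equation}
 \tr g\ge2\sqrt{1+g_{12}^2}\ge2+\tfrac12g_{12}^2 .
\end{equation}
Integration and the Cauchy--Schwarz inequality give
$\tr Z\ge Z_{12}^2/(2u)$. For $u<1/(2K)$ the two bounds force
$Z_{12}=0$, and Eq.~(\ref{schur}) then gives $Z=0$. Thus $J=uI$, and
$A=0$ by Eq.~(\ref{FtoA}).

\section{Exclusion of Zeros of Infinite Order}\label{a:sard}

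We begin with a consequence of Sard's theorem \cite{Sard}, which states
that the critical values of a smooth map form a set of measure zero. Let
$\phi(u,r)$ be smooth on an open subset of $\mathbb R\times\mathbb R^6$,
and suppose that its Taylor series is nowhere identically zero. We claim
that for almost every $r$ the function $\phi(\cdot,r)$ has no zero of
infinite order.

At such a zero, choose a nonvanishing derivative
$\partial_r^\beta\partial_u^j\phi$ with $|\beta|$ as small as possible.
Then $|\beta|\ge1$. Removing one derivative $\partial_{r_i}$ from it
leaves a function $\psi$ for which
\begin{equation}
 \psi=\partial_u\psi=0,\qquad\partial_{r_i}\psi\ne0
\end{equation}
at this point. The set $\{\psi=0,\ \partial_{r_i}\psi\ne0\}$ is a smooth
six-dimensional manifold, and $\partial_u$ is tangent to it at the
point. Hence $r$ is a critical value of its projection to $\mathbb R^6$.
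There are countably many choices of $\beta,j,i$, which proves the claim.

Now consider the open set of $(u,m_1,e_1,m_2,e_2)$ for which $m_1,m_2<u$
are not conjugate to $u$. The equation $G=0$ defines $\zeta_j$ as a
smooth function on this set, and $\partial\zeta_j/\partial m_j\le-\frac12$
by Eq.~(\ref{mono}). The set is therefore covered by countably many
charts with coordinates $u$ and $r=(e_1,\zeta_1,e_2,\zeta_2)$. In these
charts, varying $u$ at fixed $r$ follows the two families of photons.

Take $\phi=n_1\wedge n_2$. In the original variables, Eq.~(\ref{link})
gives $\phi=e_1\cdot\Omega(u,m_1,m_2)e_2$, where
\begin{equation}
 \det\Omega=\frac{\det\xi(m_1)\,\det\xi(m_2)}{\det Y(m_1)\,\det Y(m_2)} .
\end{equation}
The entries of $\Omega$ are second derivatives of $\phi$. If the Taylor
series of $\phi$ vanished at some point, so would that of $\det\Omega$.
This is impossible by Appendix~\ref{a:pole}. The vanishing of a Taylor
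series does not depend on coordinates, so the claim applies in every
chart.

Finally, the separation vectors of two different arms depend linearly
and surjectively on the four initial positions. A set of measure zero in
$r$ thus corresponds to one in $\mathbb R^{12}$. Taking the union over
pairs of arms and their orientations shows that (iii) holds almost
everywhere.

\section{Recovery from Round-Trip Times}\label{a:round}

Call a photon \emph{direct} if no phase in $[m,u)$ is conjugate to $u$.
This includes photons moving with the wave. By Eq.~(\ref{mono}), at most
one direct photon leads from a given worldline to a given event. (If a
photon moving with the wave does so, then $G\ge0$ at $m=u$, and there is
no other.) By Jacobi's criterion the absence of conjugate points is
symmetric under time reversal. Hence at most one direct photon leads
from a given event to a given worldline.

Suppose that each mass notes only its own clock readings at emission and
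return, for the round trips to each other mass whose two legs are
direct. We show that these data determine the front, and the profile for
$u<U_*$, for almost every placement of four masses.

Near the front, on an arm with $e\ne0$, the reflection takes place in
the flat region. The emission time then determines the reflection time,
and Section~\ref{s:dir} applies unchanged.

By Eq.~(\ref{twice}) there are no special pairs with $u<U_*$. The
photons found in Section~\ref{s:general} are therefore direct. The same
argument gives a direct photon in either direction along an arm, at a
given reception phase below $U_*$, unless $e$ lies on a certain line. In
the reverse direction this may be a photon moving with the wave. We may
thus add to (i)--(iii) the condition that every arm carries a direct
photon in each direction at every rational reception phase below $U_*$.

Let two waves with the same round-trip data agree up to $u_0<U_*$.
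Choose three direct photons at $u_0$ as in Section~\ref{s:general}. Each
continues to a family of direct photons in both waves, with emission
phases $m(u)$ and $\tilde m(u)$ below $u_0$. The function $m$ is
continuous and injective, so it takes rational values on a dense set of
$u$.

For each such $u$, this photon is the return leg of a direct round trip
in the first wave. The second wave then has a direct round trip with the
same emission and return phases, and its reflection phase is
$\tilde m(u)$. The two outgoing legs start at the same event, end on the
same worldline, and lie in the region where the waves agree. They
therefore coincide. Thus $m=\tilde m$ on a dense set, and by continuity
for all $u$ near $u_0$. This equality is all that was used to derive
Eq.~(\ref{gap}). The waves agree beyond $u_0$, and hence for all
$u<U_*$.

\end{document}
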